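# Polarised limit Datalog: the decidability frontier and complexity of higher-order limit Horn clauses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the types at which recursion can be allowed in higher-order limit Datalog with λ-abstraction, a class of constrained Horn clauses whose predicates are monotone in their numeric arguments. Over linear arithmetic, satisfiability is decidable if and only if every permitted type denotes a *countable* Scott domain. The positive direction holds over every background theory admitted by initial limit Datalog, and it implies the decidability of that language. The countable types include the *polarised* types, in which the natural numbers occur with a single variance. Polarised clauses can build infinitely many distinct closures. Their satisfiability problem is $\mathbf F_{\Omega_n}$-complete at order $n$, where $\Omega_n$ is a tower of $n$ omegas, and $\mathbf F_{\varepsilon_0}$-complete at unbounded order. Hence the class is decidable, but no decision procedure for it provably terminates in Peano arithmetic.

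## I. Introduction

*Higher-order constrained Horn clauses* (HoCHC) express the safety of functional programs as a satisfiability problem modulo a background theory [2], [3]. Over linear arithmetic the problem is undecidable even at first order [5]. The *limit* restriction of Kaminski et al. [4] restores decidability at first order by making predicates monotone in their numeric argument.

Cathcart Burn, Ong, Ramsay and Wagner [1] showed that this restriction is insufficient at higher order. They isolated a decidable fragment, *initial limit Datalog*, whose types ensure that only finitely many distinct closures arise at each type. They left two questions open: which sets of types give a decidable problem, and what does deciding it cost?

We answer both questions for the language with λ-abstraction, which belongs to HoCHC as presented in [2], [3]. Finiteness of the set of closures turns out to be unnecessary.

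**Example I.1 (Energy games with partial observation).** A player controls a finite-state system with $k$ resources. She chooses an action $a$, sees only an observation $b$, and must never run out of any resource. Let $v$ range over tuples consisting of a state and $k$ resource levels. Her knowledge is a predicate $g$, where $g\,v$ says that the system may be in that state with at most those resources. Define

$$\mathrm{Lose}\Leftarrow\lambda g.\bigwedge_a\Big(\big(\exists v.\ g\,v\wedge \mathsf{fail}_a(v)\big)\vee\bigvee_b \mathrm{Lose}\big(\hat\lambda v'.\,\exists v.\ g\,v\wedge\mathsf{move}_{a,b}(v,v')\big)\Big).$$

Here $\hat\lambda$ is abstraction followed by upward closure. With the goal $\mathrm{Lose}(\hat\lambda v.\,v=v_0)$, the problem is satisfiable exactly when she wins from $v_0$. The recursion can visit infinitely many different knowledge predicates. For $k=1$ these games are already Ackermann-complete [6].

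### Contributions

*(i) The decidability frontier.* Satisfiability is decidable whenever every predicate has a type with a countable domain (Thm. III.1). Abstractions and non-recursive predicates may have any type. Over arithmetic, a single predicate of any other type makes the problem undecidable (Thm. III.5).

*(ii) The complexity at every order.* Polarised problems of order $n$ are $\mathbf F_{\Omega_n}$-complete, and the whole class is $\mathbf F_{\varepsilon_0}$-complete (Thm. IV.1).

*(iii) The place of initial limit Datalog.* Initial problems reduce to problems with countable types (Prop. V.1). Over tuples of naturals they stay at the bottom of our hierarchy, whatever their order.

### Polarised limit Datalog

Write $\mathbb N^+$ for the sort of naturals in which predicates are upward closed, and $\mathbb N^-$ for the sort in which they are downward closed.

> The sort $\mathbb N^+$ is **positive**, $\mathbb N^-$ is **negative**, and finite sorts are both. A type $\tau_1\to\cdots\to\tau_k\to o$ is positive if all the $\tau_i$ are negative, and negative if all the $\tau_i$ are positive. A type is **polarised** if it is positive or negative. A problem is polarised if the types of its predicates are.

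In Example I.1, $g$ has a negative type and $\mathrm{Lose}$ a positive one. Predicates of opposite polarity may be mutually recursive.

### Exclusion codes

We describe a predicate by a finite list of argument tuples at which it is false, taking it to be true wherever monotonicity allows. The arguments are described in the same way. Whether a term lies below such a predicate can then be tested by evaluating it at the listed arguments. So checking a candidate model needs no higher-order quantification. Countability of a domain forces each of its elements to have a description of this kind.

*Outline.* Sec. II fixes the language, Sec. III establishes the frontier, and Sec. IV determines the complexity. Sec. V treats initial problems and other background theories, and Sec. VI discusses related work. Lemmas stated without proof are proved in the appendices.

## II. Technical preliminaries

### A. Limit clauses with abstraction

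The following is the many-sorted form of the hypothesis used in [1].

**Assumption 1.** We fix a first-order structure with a decidable theory and finitely many nonempty sorts. Each sort $W$ carries a definable preorder $\preceq$, and every upset of $W$ is definable.

First-order formulas are called *constraints*. By *arithmetic* we mean Presburger constraints over the sorts

$$S=(\{0,1\},=),\qquad \mathbb N^+=(\mathbb N,\le),\qquad \mathbb N^-=(\mathbb N,\ge),\qquad \mathbb Z=(\mathbb Z,\le).$$

The sort $\mathbb Z$ is neither positive nor negative.

*Argument types* are $\tau::=W\mid\rho$, and *relational types* are $\rho::=o\mid\tau\to\rho$. Sorts and $o$ have order $0$, and $\mathrm{order}(\tau\to\rho)=\max(\mathrm{order}(\tau)+1,\mathrm{order}(\rho))$. A type is *finite* if it mentions no infinite sort.

Terms are simply typed and are given by

$$M::=x\mid P\mid\varphi\mid M\wedge M\mid M\vee M\mid\exists w.M\mid M\,M\mid M\,w\mid\lambda x.M\mid\hat\lambda w.M .$$

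Here $x$ is a relational variable, $w$ a variable of some sort, $P$ a predicate symbol and $\varphi$ a constraint. Connectives extend pointwise to all relational types. The *limit abstraction* $\hat\lambda w.M$ abbreviates $\lambda w.\,\exists w'.\,(w'\preceq w\wedge M[w'/w])$.

We write $\hat\lambda\bar x$ for a string of abstractions of both kinds, and $\top,\bot$ for the constant predicates. For a first-order term $t$, the expression $M\,t$ means $\exists w.\,(w=t\wedge M\,w)$. A term is *pure* if it contains no predicate symbol.

**Definition II.1.** A *limit problem* $\Gamma$ consists of a definition $P\Leftarrow M_P$ for each of finitely many predicate symbols, and a goal $G:o$. These terms have no free variables. A *model* interprets the symbols so that each $M_P$ implies $P$ pointwise and $G$ is false. The problem is *satisfiable* if it has a model in the standard frame, where arrow types denote full function spaces.

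The higher-order limit Datalog problems of [1] are a special case. Take $M_P$ to be the $\hat\lambda$-abstraction of the disjunction of the bodies of the clauses for $P$, including its limit clause. Variables absent from the head are quantified existentially, or replaced by $\top$ if they are relational, as in the refutation rule of [3]. Non-recursive predicates can always be inlined.

### B. The limit frame

Let $[\![o]\!]=\{0<1\}$. Let $[\![W\to\rho]\!]$ consist of the monotone maps $W\to[\![\rho]\!]$, and $[\![\rho'\to\rho]\!]$ of the Scott-continuous maps. Each $[\![\rho]\!]$ is an algebraic complete lattice. Terms denote continuous functions of their relational variables and predicate symbols.

Let $K(\rho)$ be the set of compact elements of $[\![\rho]\!]$, and put $K(W)=W$. For $\rho=\bar\tau\to o$, put $X_\rho=\prod_iK(\tau_i)$. By basic domain theory [7], restriction to $X_\rho$ identifies $[\![\rho]\!]$ with the lattice of upsets of $X_\rho$. The compact elements correspond to the finitely generated upsets.

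The *iterates* of $\Gamma$ are the interpretations obtained from $\bot$ by applying the definitions finitely many times.

**Lemma II.2.**

1. $\Gamma$ is satisfiable iff it has a model in the limit frame, iff $G$ is false in every iterate.
2. The truth of closed pure terms of type $o$ is decidable. Over arithmetic, it is decidable in primitive recursive time.

### C. Fast-growing complexity classes

We follow Schmitz [8]. Put $\omega_0(e)=e$, $\omega_{j+1}(e)=\omega^{\omega_j(e)}$ and $\Omega_n=\omega_n(1)$. Fundamental sequences are given by

$$(\gamma+\omega^{\beta+1})(x)=\gamma+\omega^\beta(x+1),\qquad(\gamma+\omega^\lambda)(x)=\gamma+\omega^{\lambda(x)},\qquad\varepsilon_0(x)=\Omega_{x+1}.$$

Define $F_{g,0}=g$, $F_{g,\alpha+1}(x)=F_{g,\alpha}^{x+1}(x)$ and $F_{g,\lambda}(x)=F_{g,\lambda(x)}(x)$. We omit $g$ when it is the successor function. The class $\mathbf F_\alpha$ contains the problems decidable in time $F_\alpha(p(\cdot))$, for some $p$ in a level below $\alpha$ of the extended Grzegorczyk hierarchy. Reductions come from the same levels.

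Let $\|\beta\|$ be the largest coefficient in the hereditary Cantor normal form of $\beta$. We use three known facts, in which $g$ is strictly increasing and primitive recursive and $\alpha$ is $\Omega_n$ or $\varepsilon_0$.

- **(F1)** [9, §3] If $x\ge1$, $\Omega_{n+1}>\beta_0>\cdots>\beta_{\ell-1}$ and $\|\beta_j\|\le g^j(x)$ for all $j$, then $g^\ell(x)\le F_{g,\Omega_n}(x)$.
- **(F2)** [8, §§4–5] Suppose an algorithm computes $F_{g,\alpha}$ at a primitive recursive function of the input size, and then runs for a time primitive recursive in the result. Then the problem it decides is in $\mathbf F_\alpha$.
- **(F3)** [8, §2.3] Halting is $\mathbf F_\alpha$-complete for deterministic Minsky machines $\mathcal M$ whose counter sum stays at most $F_\alpha(|\mathcal M|)$.

## III. Higher-order limit Datalog

A relational type $\rho$ is **countable** if $[\![\rho]\!]$ is countable.

### A. Decidability at countable types

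**Theorem III.1 (Decidability).** *Under Assumption 1, satisfiability is decidable for limit problems whose predicates have countable types.*

**Definition III.2.** A *code* of sort $W$ is a constraint $\varphi(w)$. It *describes* each element that satisfies it, and we set

$$\mathrm{Out}_\varphi\,w:=\neg\exists w'.\,(\varphi(w')\wedge w\preceq w').$$

A code of type $\tau_1\to\cdots\to\tau_k\to o$ is a finite set $c$ of tuples $\bar c$ of codes of types $\tau_1,\dots,\tau_k$. It describes the value of the pure term $\langle c\rangle$, where

$$\langle c\rangle:=\hat\lambda\bar x.\bigwedge_{\bar c\in c}\bigvee_i\mathrm{Out}_{c_i}x_i,\qquad\mathrm{Out}_c:=\lambda f.\bigvee_{\bar c\in c}f[\bar c].$$

The formula $f[\bar c]$ applies $f$ to $\langle c_i\rangle$ in each relational position. In every other position it applies $f$ to an existentially quantified variable satisfying $c_i$.

**Lemma III.3.** *For a relational code $c$, the formula $\mathrm{Out}_c\,f$ holds iff $f\not\le\langle c\rangle$.*

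*Proof.* By induction on types, $\langle c\rangle$ is false exactly at the tuples lying below a tuple described by a member of $c$. Since $f$ is monotone, $f\le\langle c\rangle$ iff $f$ is false at every described tuple. ∎

**Lemma III.4.** *If $\rho$ is countable, then every element of $[\![\rho]\!]$ has a code.*

*Proof.* We use induction on $\rho=\bar\tau\to o$. Each relational $\tau_i$ is countable, because $a\mapsto(\bar x\mapsto[x_i\not\le a])$ injects $[\![\tau_i]\!]$ into $[\![\rho]\!]$. The preorder $X_\rho$ is countable up to equivalence. It has no infinite antichain, since the subsets of one would generate uncountably many upsets.

In a countable preorder without infinite antichains, every downset is a finite union of *ideals*, that is, nonempty directed downsets. This theorem goes back to Erdős and Tarski; see [10, Thm. 3.3]. Given $f\in[\![\rho]\!]$, apply it to $\{\bar x\in X_\rho: f\,\bar x=0\}$.

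Each of the resulting ideals is a product of ideals $I_i\subseteq K(\tau_i)$. If $\tau_i$ is a sort, then $I_i$ is definable by Assumption 1. Otherwise $I_i$ is the set of compact elements below $\bigvee I_i$, and $\bigvee I_i$ has a code by induction. Collecting these tuples of codes gives a code $c$ such that $\langle c\rangle$ and $f$ agree on $X_\rho$. ∎

*Proof of Thm. III.1.* The iterates are given by pure terms, so unsatisfiability is semi-decidable by Lemma II.2.

For satisfiability, enumerate all assignments of a code $c_P$ to each $P$. Let $I$ substitute $\langle c_P\rangle$ for $P$. By Lemma III.3, $I$ is a model iff the closed pure formula

$$G[I]\ \vee\ \bigvee_P\mathrm{Out}_{c_P}\big(M_P[I]\big)\tag{1}$$

is false, and this is decidable. By Lemma III.4, every model in the limit frame is enumerated. Running both searches in parallel decides the problem. ∎

### B. Undecidability at all other types

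We now work over arithmetic. The *chain types* are $\mathbb Z$, $\mathbb Z\to o$, $(\mathbb Z\to o)\to o$, and so on. A relational type is *thin* if one of its arguments is a chain type and the others are finite.

**Theorem III.5 (Dichotomy).** *For a relational type $\rho$, the following are equivalent:*

1. *$\rho$ is polarised or thin;*
2. *$\rho$ is countable;*
3. *satisfiability is decidable for limit problems with a single predicate, of type $\rho$.*

*Hence, for any set $\mathcal T$ of relational types, satisfiability of problems with predicate types in $\mathcal T$ is decidable iff all members of $\mathcal T$ are countable.*

The negative direction rests on a definable antichain.

**Lemma III.6.** *If $\rho$ is neither polarised nor thin, there are a pure term $E(n):\rho$ and a tuple $\bar a(m)$ of pure arguments, with parameters $n,m\in\mathbb N$, such that $E(n)\,\bar a(m)$ holds iff $n=m$.*

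*Proof of Thm. III.5.* (1)⇒(2). We use Nash-Williams's better-quasi-orders (BQOs) [11]. They are well-quasi-orders, and they include $\mathbb N$ and all finite orders. They are closed under suborders, finite products, and forming the set of downsets under inclusion.

By induction, $[\![\rho]\!]$ and $X_\rho^{\mathrm{op}}$ are BQOs when $\rho$ is positive, and $[\![\rho]\!]^{\mathrm{op}}$ and $X_\rho$ are BQOs when $\rho$ is negative. In either case, an element of $[\![\rho]\!]$ or its complement has a finite basis in the countable set $X_\rho$.

For a chain type $\tau$, the order $K(\tau)$ is $\mathbb Z$ with finitely many points added at its ends, so it has countably many upsets. An element of a thin type is determined by finitely many of these.

(2)⇒(3) is Thm. III.1.

(3)⇒(1). Suppose (1) fails, and take $E$ and $\bar a$ from Lemma III.6. Encode a configuration $(q,i,j)$ of a two-counter machine with states $0,\dots,h-1$ as $q+h\cdot2^i3^j$. As in [5], the step relation is then Presburger. Consider

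$$P\Leftarrow E(m_0)\vee\exists m,m'.\ \big(P\,\bar a(m)\wedge\mathsf{step}(m,m')\wedge E(m')\big),$$

where $m_0$ encodes the initial configuration. The least solution is the join of the $E(m)$ with $m$ reachable. So the goal $\exists m.\,(\mathsf{halt}(m)\wedge P\,\bar a(m))$ makes the problem unsatisfiable iff the machine halts.

The final assertion follows because the algorithm of Thm. III.1 is uniform in the types. ∎

## IV. Polarised limit Datalog

We continue over arithmetic. Sorts and finite types have *depth* $0$. Any other type $\bar\tau\to o$ has depth $1+\max_i\mathrm{depth}(\tau_i)$. Thus depth is at most order.

**Theorem IV.1 (Complexity).** *For $n\ge1$, satisfiability of polarised problems with predicates of order at most $n$ is $\mathbf F_{\Omega_n}$-complete. The upper bound needs only depth at most $n$. With no bound on the order, the problem is $\mathbf F_{\varepsilon_0}$-complete.*

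The provably total functions of Peano arithmetic lie in levels below $\varepsilon_0$ [12], and the hierarchy is strict [8, §5]. So Peano arithmetic cannot prove the termination of any decision procedure for this class.

### A. Upper bound

We show that a satisfiable problem has a model described by numbers of bounded size.

For $B\ge1$, let $K_B(W)=\{w:|w|\le B\}$. For $\rho=\bar\tau\to o$, let $X^B_\rho=\prod_iK_B(\tau_i)$, and let $K_B(\rho)$ consist of the upsets generated by subsets of $X_\rho^B$. These finite sets increase with $B$. For $f\in[\![\rho]\!]$, let $\pi_Bf$ be the upset generated by $f\cap X^B_\rho$. Then $\pi_B$ is monotone and $\pi_Bf\le f$.

Fix a polarised problem $\Gamma$ of depth at most $n$, and regard its predicates of finite type as negative. Let $X$ and $X^B$ be the disjoint unions of the $X_\rho$ and the $X^B_\rho$, with one component for each predicate $P:\rho$. Order $X$ by $\sqsubseteq$, which is $\le$ on the components of negative predicates and $\ge$ on the others. Write ${\uparrow}A$ for the $\sqsubseteq$-upward closure of $A\subseteq X$.

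A finite $A\subseteq X$ determines an interpretation $I_A$. Among compact tuples, it makes negative predicates true exactly on ${\uparrow}A$, and the other predicates false exactly on ${\uparrow}A$.

**Lemma IV.2.** *For $A\subseteq X^B$, codes for $I_A$ can be computed in time primitive recursive in $|\Gamma|+B$.*

**Lemma IV.3 (Locality).** *Let $T,M,N_1,\dots,N_k$ be closed pure terms such that $T\,(M\,N_1\cdots N_k)$ is true. Then*

$$T\big(\pi_B(M\,(\pi_BN_1)\cdots(\pi_BN_k))\big)$$

*is true for all $B$ above a primitive recursive function of the sizes of the terms.*

**Lemma IV.4 (Ranking).** *There is a map $\theta$ from finite subsets of $X$ to ordinals below $\Omega_{n+1}$ such that $\theta(A')<\theta(A)$ whenever $A\subseteq A'$ and ${\uparrow}A\ne{\uparrow}A'$. For $A\subseteq X^B$, the norm $\|\theta(A)\|$ is bounded by a primitive recursive function of $|\Gamma|+B$.*

*Proof of the upper bound.* Choose a strictly increasing primitive recursive $g$, independent of $\Gamma$, such that the following holds whenever $B\ge|\Gamma|$ and $A\subseteq X^B$. The number $g(B)$ exceeds $B$, the norm $\|\theta(A)\|$, and the bound of Lemma IV.3 for each disjunct of (1) with $I=I_A$. Lemmas IV.2–IV.4 make this possible. Put $B_j=g^j(|\Gamma|)$.

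Suppose $\Gamma$ has a model $\mathcal B$ in the limit frame. Let $U\subseteq X$ consist of the true tuples of its negative predicates and the false tuples of the others. Then $U={\uparrow}U$. Put $A_j=U\cap X^{B_j}$.

We claim that if ${\uparrow}A_j={\uparrow}A_{j+1}$, then $I=I_{A_j}$ is a model. In this case $I$ and $\mathcal B$ agree on $X^{B_{j+1}}$, so $\pi I=\pi\mathcal B$ for $\pi=\pi_{B_{j+1}}$.

Suppose $M_P[I]\not\le I(P)$. Lemma IV.3, applied to $T=\mathrm{Out}_{c_P}$ and $M=\lambda\bar P.M_P$, gives $\pi(M_P[\pi I])\not\le I(P)$. This contradicts

$$\pi(M_P[\pi I])\le\pi(M_P[\mathcal B])\le\pi(\mathcal B(P))=\pi(I(P))\le I(P).$$

Similarly, if $G[I]$ were true, then so would be $G[\pi I]$, and hence $G[\mathcal B]$. This proves the claim.

Up to the first such $j$, the ordinals $\theta(A_0),\theta(A_1),\dots$ strictly decrease, and $\|\theta(A_i)\|\le g^i(B_1)$. So such a $j$ exists, and by (F1) it satisfies $B_j\le B^*:=F_{g,\Omega_n}(B_1)$.

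The algorithm computes $B^*$ and tests (1) for every $I_A$ with $A\subseteq X^{B^*}$. By (F2), the problem is in $\mathbf F_{\Omega_n}$. At unbounded order we may take $n=B_1+1$, which gives $B^*=F_{g,\varepsilon_0}(B_1)$. ∎

### B. Lower bound

We construct a huge number $H$ together with predicates expressing $x\le H$ and $x\ge H$. As in the lower bound for lossy counter machines [13], these suffice to simulate a bounded Minsky machine faithfully. The main task is to manipulate ordinals by pure terms, spending only one type order on each exponentiation.

Fix $m\ge1$. Let $O_0=\mathbb N^{m+2}$. Let $O_{k+1}$ consist of the non-increasing sequences $\gamma=(\gamma_1,\gamma_2,\dots)$ over $O_k$ that are eventually $0$. Each $O_k$ is well-ordered lexicographically, and $0$ denotes its least element. We omit trailing zeros.

Let $x\ge1$. A tuple in $O_0$ is *$x$-lean* if its entries are at most $x$. A sequence $\gamma\in O_{k+1}$ is $x$-lean if its entries are $x$-lean and $\gamma_{x+1}=0$. Each $O_k$ has finitely many $x$-lean elements, and each element is $x$-lean for all large $x$.

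For a sign $s\in\{+,-\}$, let $\le^+$ be $\le$ and let $\le^-$ be $\ge$. We define three monotone partial functions on $O_k$.

- $\mathsf r^s_x(\beta)$ is the $\le^s$-greatest $x$-lean $\gamma$ with $\gamma\le^s\beta$.
- $\mathsf d^s_x(\beta)$ is the $\le^s$-greatest $x$-lean $\gamma$ with $\gamma<^s\beta$.
- $\mathsf u^s_x(\beta)$ is defined for $x$-lean $\beta$. It is the next $x$-lean element in the order $\le^s$, or $\beta$ itself if there is none.

The types $Q^s_k$ of *points* and $C^s_k$ of *cuts* are

$$Q^s_0=(\mathbb N^s)^{m+2},\qquad C^s_k=Q_k^{-s}\to o,\qquad Q^s_{k+1}=\mathbb N^{-s}\to C^s_k,$$

where $Q_0^s$ stands for a list of arguments. These types have polarity $s$, and $C^s_k$ has order $k+1$.

**Definition IV.5.** Representation is defined by induction on $k$.

- A point in $Q^s_0$ *represents* itself.
- A cut $c\in[\![C^s_k]\!]$ represents an initial segment $J$ of $(O_k,\le^s)$ if $c\,b\Leftrightarrow\gamma\in J$ for every $\gamma$ and every point $b$ representing $\gamma$. It represents an element $\beta$ if it represents $\{\gamma:\gamma\le^s\beta\}$.
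- A point $b\in[\![Q^s_{k+1}]\!]$ represents $\gamma\in O_{k+1}$ if $b\,i$ represents $\gamma_i$ for every $i\ge1$.

**Lemma IV.6.** *For all $k$ and $s$, there are closed pure terms for a point $\mathbf 0^s$ and for a cut, both representing $0$. There are also pure terms $R_x,D_x,U_x:C^s_k\to C^s_k$, in which $x$ is a free numeric variable, with the following properties for $x\ge 1$.*

1. *If $c$ represents $J$, then $R_xc$ represents the initial segment generated by the $x$-lean members of $J$.*
2. *If $c$ represents $\beta$, then $D_xc$ represents $\mathsf d^s_x(\beta)$, or $\emptyset$ if this is undefined.*
3. *If $c$ represents an $x$-lean $\beta$, then $U_xc$ represents $\mathsf u^s_x(\beta)$.*
4. *If $c$ represents $\emptyset$, then so do $D_xc$ and $U_xc$.*

*The terms can be constructed in time elementary in $k+m$.*

Let $k=n-1$. Let $\alpha_0\in O_k$ be the tuple $(1,0,\dots,0)$, wrapped $k$ times as a one-element sequence. It is $1$-lean and has exactly $2^{m+1}$ $1$-lean elements below it. Start from the positive and negative cuts for $0$, and apply $U_1$ and $D_1$ respectively that many times. This yields cuts $a^+$ and $a^-$ representing $\alpha_0$.

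Put $x_j=2^j(m+2)$ and $\alpha_{j+1}=\mathsf d^+_{x_{j+1}}(\alpha_j)$, until $\alpha_L=0$. Let $H=x_L$.

**Lemma IV.7.** $H\ge F_{\Omega_n}(m)$.

We now define two polarised predicates of order $n$, namely $\mathrm{Gen}:\mathbb N^-\to C^+_k$ and $\mathrm{Chk}:\mathbb N^+\to C^-_k$:

$$\begin{aligned}
\mathrm{Gen}&\Leftarrow\hat\lambda x.\ (x=x_0\wedge a^+)\vee\exists y\ge x_0.\ \big(x=2y\wedge D_x(\mathrm{Gen}\,y)\big),\\
\mathrm{Chk}&\Leftarrow\hat\lambda x.\ (x=x_0\wedge a^-)\vee\exists y\ge x_0.\ \big(x=2y\wedge U_x(\mathrm{Chk}\,y)\big).
\end{aligned}$$

**Lemma IV.8.** *In the least solution, $\mathrm{Gen}\,x\,\mathbf 0^-$ holds iff $x\le H$, and $\mathrm{Chk}\,x\,\mathbf 0^+$ holds iff $x\ge H$.*

*Proof of the lower bound.* Take $\mathcal M$ as in (F3), with $\alpha=\Omega_n$, and let $m=|\mathcal M|$. Add a reserve counter $r$. Each increment takes a unit from $r$, and each decrement returns one.

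For each state $q$, introduce a first-order predicate $\mathrm{Conf}_q\,\bar z\,r$ whose arguments have sort $\mathbb N^-$. Its definition is the $\hat\lambda$-abstraction of the disjunction of the transitions into $q$, with zero tests written as constraints. The initial state has the extra disjunct $\bar z=\bar0\wedge\mathrm{Gen}\,r\,\mathbf 0^-$. The goal is

$$\exists\bar z,r.\ \mathrm{Conf}_{\mathrm{halt}}\,\bar z\,r\ \wedge\ \mathrm{Chk}\,\big(r+\textstyle\sum_iz_i\big)\,\mathbf 0^+ .$$

The derivable facts correspond to runs that start with total at most $H$ and may lose units between steps. The goal demands a final total of at least $H$, so no unit can have been lost. Conversely, by Lemma IV.7 a reserve of $H$ suffices for the true run. Hence the problem is unsatisfiable iff $\mathcal M$ halts.

The reduction is elementary in $n+m$, and the classes are closed under complement. Taking $n=m+1$ gives $\mathbf F_{\varepsilon_0}$-hardness. ∎

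## V. Examples

### A. Initial limit Datalog

The problems of [1] are abstraction-free and use one sort $W$ together with a finite sort. A type $\bar\tau\to o$ is *initial* if three conditions hold:

- its relational arguments are initial;
- at most one argument is $W$;
- each argument before that $W$ has smaller order than the suffix $W\to\nu$ beginning there.

Initial types can be uncountable, as $\mathbb Z\to(\mathbb Z\to o)\to o$ is. They are nevertheless covered by Thm. III.1, through a form of defunctionalisation [14].

**Proposition V.1.** *An initial problem reduces, in primitive recursive time, to a limit problem in which each predicate has at most one argument of sort $W$ and all other arguments are finite.*

*Proof.* Consider subterms headed by a relational variable that is absent from the head of its clause. Replace each maximal one by a fresh predicate defined to be true everywhere. This preserves refutability in the resolution system of [3], whose refutation rule treats such variables as true.

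For each suffix $W\to\nu$, list the predicates $P_1,\dots,P_h$ whose types have the form $\bar\tau_i\to W\to\nu$. Translate types by

$$(W\to\nu)^\circ=(\bar\tau_1^\circ\to o)\to\cdots\to(\bar\tau_h^\circ\to o)\to o,$$

and homomorphically in all other cases. The condition on orders makes this recursion well founded, and every translated relational type is finite.

For each predicate $P:\bar\sigma\to o$, introduce $P':\bar\sigma^\circ\to o$, where $W^\circ=W$. Put $P^\circ=P'$ if $P$ has no argument of sort $W$. Otherwise translate terms by

$$P_i^\circ=\lambda\bar s\,\bar k.\ k_i\,\bar s,\qquad(M\,w)^\circ=\lambda\bar t.\ M^\circ\,(\lambda\bar s.P_1'\,\bar s\,w\,\bar t)\cdots(\lambda\bar s.P_h'\,\bar s\,w\,\bar t)\quad(w:W),$$

and homomorphically in the remaining cases. None of these abstractions binds a variable of sort $W$. Replace each clause head $P\,\bar x$ by $P'\bar x$, and translate the bodies and goals. Limit clauses become limit clauses, up to β-reduction.

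The translation commutes with substitution, and every atom $(P\,\bar N)^\circ$ head-reduces to $P'\,\bar N^\circ$. So resolution steps in the two problems correspond, up to β-reduction. By soundness and completeness of resolution [3], the problems are equisatisfiable. ∎

The resulting types are countable, because $W$ has countably many upsets. Thus Thm. III.1 yields the decidability theorem of [1].

For $W=\mathbb N^k$, in either orientation, the resulting types are polarised and have depth at most $1$. So initial limit Datalog over tuples of naturals, with $k$ part of the input, is in $\mathbf F_\omega$ at all orders. It is $\mathbf F_\omega$-complete, because it encodes reachability for lossy counter machines [1], [13].

### B. Better-quasi-ordered backgrounds

The proof that polarised types are countable used only that $\mathbb N$ is a countable BQO. It therefore applies to any countable BQO $W$ satisfying Assumption 1, with $W$ positive and $W^{\mathrm{op}}$ negative. One example is a bounded context-free language under the subword order, whose first-order theory with constants is decidable [15]. Polarised problems over such a language are decidable at every order.

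## VI. Related work and further directions

*Decidable higher-order Horn clauses.* The closest work is [1], from which we take the setting and the strategy of two parallel searches. Other decidable fragments restrict the arithmetic [3] or concern terms without arithmetic [16]. Our codes are relatives of the intersection types [17] and finite models [18] used in higher-order model checking. Enumerating invariants as finite unions of ideals is the method of Blondin, Finkel and McKenzie [10] for first-order transition systems.

*Well-quasi-orders and complexity.* Priority channel systems are $\mathbf F_{\varepsilon_0}$-complete [19]. Balasubramanian and Schmidt [20] gave the first natural complete problems for every $\mathbf F_{\Omega_n}$, using nested multisets. Our orders are nested sets, which record no multiplicities, and our programs can access them only by application. Controlled bad sequences for one powerset of $\mathbb N^d$ are analysed in [21], and ordinal invariants of finitary powersets in [22]. Lemma IV.4 uses standard ideal decompositions [23]. Descent through ordinals of bounded norm comes from [24].

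*Future directions.* The negative half of Thm. III.5 uses abstraction. We have not classified the variant, as literally posed in [1], that forbids abstraction and also restricts the types of non-recursive predicates. Nor have we determined the complexity at thin types, or whether countability characterises decidability for every Presburger-definable preorder.

*Conclusion.* For limit clauses with abstraction over arithmetic, countability of the semantic domain is the exact condition for recursion at a type to be decidable. Among polarised types, each further order adds one exponentiation to the ordinal index of the complexity.

## Appendix A. Supplementary materials for Sec. II

*Proof of Lemma II.2.* (1) By continuity, the least solution in the limit frame is the join of the iterates. This gives the second equivalence.

For the first we adapt an argument of [1]. Between the two frames, taken in either order, let $\precsim$ be the logical relation that is equality at sorts and $\le$ at $o$. By induction on terms, related interpretations give related values.

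Let $\mathcal B$ be a standard model, and put the limit frame on the left. The element $\bot$ is related to everything, and $\precsim$ is preserved when its right side is increased pointwise. By induction, every iterate is related to $\mathcal B$. Hence $G$ is false in every iterate.

Conversely, let $I$ be a model in the limit frame, and put the standard frame on the left. Define

$$\mathcal B(P)\,\bar b=\bigwedge\{I(P)\,\bar a:\bar b\precsim\bar a\}.$$

Then $\mathcal B\precsim I$. So whenever $\bar b\precsim\bar a$, we have $M_P[\mathcal B]\,\bar b\le M_P[I]\,\bar a\le I(P)\,\bar a$. It follows that $M_P[\mathcal B]$ implies $\mathcal B(P)$. Also $G[\mathcal B]\le G[I]=0$.

(2) Expand the abbreviations and β-normalise. A closed pure normal term of type $o$ is built from constraints by $\wedge$, $\vee$ and $\exists w$, so it is a first-order sentence. Normalisation of simply typed terms and the decision procedure for Presburger arithmetic are both primitive recursive. ∎

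## Appendix B. Supplementary materials for Sec. III

*Proof of Lemma III.6.* Say that $\tau$ *realises* a relation $\mathcal R$ on numbers if there are a pure argument $A(m):\tau$ and a pure formula $T(n,x)$, monotone in $x:\tau$, such that

$$T(n,A(m))\Leftrightarrow\mathcal R(n,m).$$

With $A(m)=m$, the sort $\mathbb N^+$ realises $\le$ and $\mathbb N^-$ realises $\ge$. The sort $\mathbb Z$ realises $\le$ on the integers.

*Passing from arguments to the type.* Suppose that some distinct argument positions $i$ of $\rho$ realise relations $\mathcal R_i$, by means of $A_i$ and $T_i$. Put $\mathcal R=\bigcap_i\mathcal R_i$ and $E(n)=\hat\lambda\bar x.\bigwedge_iT_i(n,x_i)$. Let $\bar a(m)$ have $A_i(m)$ in these positions and fixed arguments elsewhere. Then

$$E(n)\,\bar a(m)\Leftrightarrow\mathcal R(n,m).\tag{2}$$

So $\rho$ realises the converse of $\mathcal R$, with $A(m)=E(m)$ and $T(n,f)=f\,\bar a(n)$.

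By induction, non-finite positive types realise $\le$, and non-finite negative types realise $\ge$. Chain types realise both relations on the integers, since negating the parameters exchanges them.

*Thin types that are not chain types realise equality on $\mathbb N$.* Such a type has a chain argument $x$, realising $\le$ by means of $A$ and $T$. It also has a finite argument $y$. The type of $y$ has definable elements $u,v$ and a test $t$ with $t(u)$ false and $t(v)$ true. For $S$ take $0$ and $1$. For a relational type take $\bot$ and $\top$, tested by application.

Suppressing the other arguments, put

$$A'(m)=\hat\lambda x\,y.\ T(m,x)\vee\big(t(y)\wedge T(-m,x)\big),\qquad T'(n,f)=f\,A(n)\,u\wedge f\,A(-n)\,v.$$

Then $T'(n,A'(m))$ says that $m\le n$ and that either $m\le-n$ or $n\le m$. On $\mathbb N$ this means $n=m$.

*The induction.* Let $\rho$ be neither polarised nor thin. We show by induction on $\rho$ that (2) can be achieved with $\mathcal R$ being equality.

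Suppose some argument is neither polarised nor a chain type. That argument realises equality: by the preceding step if it is thin, and by induction otherwise. Use that position alone.

Otherwise every argument is polarised or a chain type. If one is a chain type, then another argument is not finite, because $\rho$ is not thin. If none is, then $\rho$ has a non-finite positive argument and a non-finite negative one, because it is not polarised. In both cases two distinct positions realise $\le$ and $\ge$, whose intersection is equality. ∎

## Appendix C. Supplementary materials for Sec. IV

### A. The upper bound

*Proof of Lemma IV.2.* We first construct a code for each $a\in K_B(\rho)$, by induction on $\rho$. An individual $v$ is coded by the constraint $w=v$.

We have $a\,\bar x=0$ iff for each generator $\bar g$ of $a$ there is an $i$ with $g_i\not\le x_i$. If $\tau_i$ is a sort, then $g_i\not\le x_i$ is a constraint defining a downset. If $\tau_i$ is relational, then $g_i\not\le x_i$ iff $x_i$ is false at some generator $\bar h$ of $g_i$. Being false at $\bar h$ is equivalent to $x_i\le\langle\{\bar h\}\rangle$, where the entries of $\bar h$ are replaced by their codes.

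Put the resulting condition into disjunctive normal form. In each disjunct, combine the conditions on each $x_i$. At sorts use conjunction, and at relational types use $\langle c\rangle\wedge\langle c'\rangle=\langle c\cup c'\rangle$ and $\top=\langle\emptyset\rangle$. Each disjunct becomes a tuple of codes, and together these tuples code $a$.

For negative $P$, the element $I_A(P)$ lies in $K_B(\rho)$, so this applies directly. For the other predicates, the tuples of $A$ form a code once their entries are coded. All these steps are primitive recursive. ∎

*Proof of Lemma IV.3.* For a pure term $N$, let $N^B$ be obtained by restricting each $\exists w$ to $|w|\le B$. This includes the quantifiers in $\hat\lambda$, but not those inside constraints. The operation commutes with β-reduction.

The normal form of $T(M\bar N)$ is a true positive existential combination of Presburger constraints, and its size is primitive recursive. Witnesses for its quantifiers therefore have a primitive recursive bound. For $B$ above this bound, $T^B(M^B\bar N^B)$ is true.

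Let $\lhd$ be the logical relation on the limit frame that is $\le$ at $o$ and is $\{(w,w):|w|\le B\}$ at sorts. Induction on terms gives $N^B\lhd N$ for closed pure $N$.

We claim that $f\lhd f'$ implies $f\lhd\pi_Bf'$, where $\pi_B$ is the identity at sorts. Suppose $\bar x\lhd\bar y$ and $f\,\bar x=1$. By induction on types, $\bar x\lhd\pi_B\bar y$, so $f'(\pi_B\bar y)=1$. The tuple $\pi_B\bar y$ lies in $X^B_\rho$ and below $\bar y$. Hence $(\pi_Bf')\,\bar y=1$, proving the claim.

It follows that $T^B(M^B\bar N^B)\lhd T(\pi_B(M(\pi_B\bar N)))$, so the right side is true. ∎

*Proof of Lemma IV.4.* We may assume $n\le|\Gamma|$. Order finite sets by $C\le C'$ iff ${\downarrow}C\subseteq{\downarrow}C'$. For $e\ge1$, define

$$Y_0=\mathbb N^e,\qquad Y_{j+1}=(\mathcal P_{\mathrm{fin}}Y_j)^e .$$

Define $\hat Y_j$ in the same way over $\mathbb N\cup\{\omega\}$. The *size* of an element is the largest finite number occurring in it.

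A *reflection* is a map $f$ such that $f(x)\le f(y)$ implies $x\le y$. At the cost of increasing $e$, there are reflections of $Y_j\times Y_j$ into $Y_j$, of $Y_j$ into $Y_{j+1}$, and of $\hat Y_j$ into $Y_j$. They use, respectively, concatenation with padding, singletons, and the replacement $i\mapsto(0,i)$, $\omega\mapsto(1,0)$. Each preserves any size bound $B\ge1$.

*Step 1: complements.* Let $A\subseteq Y_j$ be finite, of size $B$. Let $A^{\mathrm c}$ be the finite set of elements of $\hat Y_j\setminus{\uparrow}A$ of size at most $B$.

Given $y\in\hat Y_j$, replace each number above $B$ by $\omega$, obtaining $y'\ge y$. For $a\in A$ we have $a\le y$ iff $a\le y'$, by induction on $j$. Therefore

$${\downarrow}A^{\mathrm c}=\hat Y_j\setminus{\uparrow}A.\tag{3}$$

*Step 2: reflecting types.* Order $K(\tau)$ by $\le$ if $\tau$ is positive, and by $\ge$ if it is negative. We show that it reflects into $Y_{\mathrm{depth}(\tau)}$, with $K_B(\tau)$ mapped to elements of size at most $B$.

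This is immediate for $\mathbb N^\pm$. A finite order reflects into $Y_0$ by the characteristic vectors of its principal downsets.

For any other $\rho$, of depth $j+1$, induction gives a reflection $f$ of $(X_\rho,\sqsubseteq)$ into $Y_j$. Let $a\in K(\rho)$ have minimal generating set $A$. If $\rho$ is positive, then $a$ is the $\sqsubseteq$-downward closure of $A$, and $a\mapsto f(A)$ is a reflection. If $\rho$ is negative, then $a$ is the $\sqsubseteq$-upward closure of $A$, and $a\mapsto f(A)^{\mathrm c}$ is a reflection by (3). In both cases, compose with the reflections above to land in $Y_{j+1}$.

In particular, the component of $(X,\sqsubseteq)$ belonging to each predicate $P$ has a reflection $f_P$ into $Y_{n-1}$. The required $e$ is primitive recursive in $|\Gamma|$.

*Step 3: ranks.* We define a strictly monotone map $\mathrm{rk}$ from $\mathcal P_{\mathrm{fin}}\hat Y_j$ to the ordinals below $\omega_{j+1}(e+1)$, which depends only on downward closures. We write $\oplus$ for the natural sum.

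For $j=0$ we count standard pairs in the sense of [25]. The *dimension* of a tuple is its number of entries equal to $\omega$. A tuple in ${\downarrow}C$ is *standard* if no tuple of higher dimension in ${\downarrow}C$ lies above it. Such a tuple lies below a member of $C$ of the same dimension. So if $C$ has size $B$, there are at most $(B+2)^e$ standard tuples. Put

$$\mathrm{rk}(C)=\bigoplus_{p\text{ standard}}\omega^{\dim p}.$$

Suppose ${\downarrow}C\subsetneq{\downarrow}C'$, and let $t$ be the largest dimension of a tuple in the difference. Above dimension $t$, the standard tuples coincide. In dimension $t$, those of $C$ remain standard for $C'$, and every tuple in the difference is also standard for $C'$. Hence $\mathrm{rk}(C)<\mathrm{rk}(C')$.

For $j\ge1$, rank an element $y\in\hat Y_j$ by the natural sum of the ranks of its components. This is below $\omega_j(e+1)$. Put $\mathrm{rk}(C)=\bigoplus\omega^{\mathrm{rk}(y)}$, taking one $y$ from each equivalence class of maximal elements of $C$.

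Suppose ${\downarrow}C\subsetneq{\downarrow}C'$, and cancel the maximal classes common to both. Some class of $C'$ remains. Each remaining class of $C$ lies strictly below a remaining class of $C'$. Hence again $\mathrm{rk}(C)<\mathrm{rk}(C')$.

*Step 4.* Let $A_P$ be the part of $A$ in the component of $P$, and put

$$\theta(A)=\bigoplus_P\mathrm{rk}\big(f_P(A_P)^{\mathrm c}\big)<\omega_n(e+1)<\Omega_{n+1}.$$

If $x\notin{\uparrow}A_P$, then $f_P(x)\notin{\uparrow}f_P(A_P)$. By (3), adding $x$ to $A$ strictly lowers one summand. Adding elements never raises a summand.

Finally, let $A\subseteq X^B$. The number of elements of each $\hat Y_j$ of size at most $B$ is primitive recursive in $j$, $e$ and $B$. This bounds the lengths of all the sums above, and hence $\|\theta(A)\|$. ∎

### B. The lower bound

*Proof of Lemma IV.6.* We begin with two observations.

First, joins and binary meets of cuts represent unions and intersections. In particular, $\wedge$ computes $\min$ on positive cuts and $\max$ on negative cuts.

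Second, let $\gamma\in O_{k+1}$, and suppose that $E(i):C^s_k$ represents $\gamma_i$ for each $i\ge1$. Then

$$\hat\lambda i.\ (i\ge1\wedge E(i))\tag{4}$$

represents $\gamma$. Indeed, the closure takes a union over $i'\ge i$ when $s=+$, and over $1\le i'\le i$ when $s=-$. Since $\gamma$ is non-increasing, this adds nothing.

We now use induction on $k$, for both signs together.

*Level $0$.* The point for $0$ is the zero tuple. The cuts for $0$ are $\hat\lambda b.\,(b=0)$ and $\top$. The functions $\mathsf f\in\{\mathsf r,\mathsf d,\mathsf u\}$ are Presburger-definable, uniformly in $x$. Since they are monotone, the terms

$$\lambda c.\,\hat\lambda b.\ \exists a.\ \big(c\,a\wedge \mathsf f^s_x(a)\text{ is defined}\wedge b\le^s\mathsf f_x^s(a)\big)$$

have the required properties.

*Tools at level $k$.* Assume the lemma at level $k$. If $c$ represents $\beta$, then $R_xc$ represents $\mathsf r^s_x(\beta)$, or $\emptyset$ if this is undefined.

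We also have a positive point representing the greatest $x$-lean element of $O_k$. For $k=0$ it is $(x,\dots,x)$. For $k>0$ it is given by (4), with $x$ entries $R_x\top$ of level $k-1$ followed by zeros.

This provides three tests.

- A positive cut represents a nonempty segment iff it holds at $\mathbf 0^-$.
- A negative cut representing $\emptyset$ or an $x$-lean element represents a nonempty segment iff it holds at the point just constructed.
- A negative cut representing $\beta$ holds at $\mathbf 0^+$ iff $\beta=0$.

At level $k+1$, the points for $0$ come from (4). The negative cut for $0$ is $\top$. The positive one is $\lambda b.\ b\,1\,\mathbf 0^+$, with $\mathbf 0^+$ of level $k$.

*Candidates.* Let $\gamma\in O_{k+1}$, and assume it is $x$-lean in the case of $\mathsf u$. For each operation we list *candidate* values. Within a row, $\mathsf r,\mathsf d,\mathsf u$ denote the level-$k$ operations with the same sign and the same $x$. The index $p$ ranges over $1,\dots,x$ unless stated otherwise.

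| Operation | Candidates |
|---|---|
| $\mathsf d^+_x$ | $(\mathsf r\gamma_1,\dots,\mathsf r\gamma_{p-1},\mathsf d\gamma_p,\dots,\mathsf d\gamma_p)$ of length $x$, for $1\le p\le x+1$ with $\mathsf d\gamma_p$ defined |
| $\mathsf r^+_x$ | those of $\mathsf d^+_x$, and $(\mathsf r\gamma_1,\dots,\mathsf r\gamma_x)$ |
| $\mathsf u^+_x$ | $\gamma$, and $(\gamma_1,\dots,\gamma_{p-1},\min(\gamma_{p-1},\mathsf u\gamma_x))$, read as $(\mathsf u\gamma_x)$ when $p=1$ |
| $\mathsf d^-_x$ | $(\max(\mathsf r\gamma_1,\mathsf d\gamma_p),\dots,\max(\mathsf r\gamma_{p-1},\mathsf d\gamma_p),\mathsf d\gamma_p)$, with $\mathsf r\gamma_1$ and $\mathsf d\gamma_p$ defined |
| $\mathsf r^-_x$ | those of $\mathsf d^-_x$, and $(\mathsf r\gamma_1,\dots,\mathsf r\gamma_x)$ if $\mathsf r\gamma_1$ is defined and $\gamma_{x+1}=0$ |
| $\mathsf u^-_x$ | $(\gamma_1,\dots,\gamma_{p-1},\mathsf u\gamma_p,\dots,\mathsf u\gamma_p)$ of length $x$, with $\gamma_{p+1}=0$ |

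In the negative rows, if $\mathsf r\gamma_1$ is defined then so is every $\mathsf r\gamma_i$. Every candidate is non-increasing and $x$-lean. We claim that $\mathsf f^s_x(\gamma)$ is the $\le^s$-greatest candidate, and that it is undefined exactly when there is no candidate.

- **$\mathsf d^+$.** Candidate $p$ is at most $\gamma$ in each position before $p$, and strictly smaller at $p$. So it is below $\gamma$. Conversely, let an $x$-lean $\delta<\gamma$ first differ from $\gamma$ at $p$. Then $p\le x+1$, since otherwise $\gamma_{x+1}=0$ and so $\gamma_p=0$. Moreover $\delta_i\le\delta_p\le\mathsf d\gamma_p$ for $i\ge p$. So $\delta$ is at most candidate $p$.

- **$\mathsf d^-$.** Candidate $p$ is at least $\gamma$ in each position before $p$, and strictly greater at $p$. So it is above $\gamma$. Conversely, let an $x$-lean $\delta>\gamma$ first differ from $\gamma$ at $p$. Then $p\le x$ and $\delta_p\ge\mathsf d\gamma_p$. So candidate $p$ is $(\delta_1,\dots,\delta_{p-1},\mathsf d\gamma_p)$, which is at most $\delta$.

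- **$\mathsf r^\pm$.** The extra candidate is $\le^s\gamma$, and it equals $\gamma$ when $\gamma$ is $x$-lean. When $\gamma$ is not $x$-lean, $\mathsf r^s_x$ and $\mathsf d^s_x$ agree at $\gamma$.

- **$\mathsf u^+$.** If $\gamma$ is the greatest $x$-lean element, the claim is clear. Otherwise let $q$ be least with $\gamma_q=\gamma_x$. The next $x$-lean element is $(\gamma_1,\dots,\gamma_{q-1},\mathsf u\gamma_x)$, which is candidate $q$. Candidates with $p>q$ are truncations of $\gamma$. Those with $p<q$ are at most $\gamma$, because $\mathsf u\gamma_x\le\gamma_p$.

- **$\mathsf u^-$.** If $\gamma_p=0$, candidate $p$ is $\gamma$. Otherwise $p$ is the last nonzero position, and the candidate is the preceding $x$-lean element.

*Operations on points.* Let $b:Q^s_{k+1}$ represent $\gamma$. The side conditions in the table are expressible by our three tests. Each candidate is represented by a term (4), whose entry is chosen by constraints on $i,p,x$ and built from $b$, the level-$k$ terms and $\wedge$.

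Quantifying $p$ existentially, we obtain a pure formula $\Phi^s_{\mathsf f,x}(b,c)$ stating that the cut $c:C^{-s}_{k+1}$ holds at some candidate. If $c$ represents $J$, then $J$ is upward closed for $\le^s$. By the claim,

$$\Phi^s_{\mathsf f,x}(b,c)\iff\mathsf f^s_x(\gamma)\text{ is defined and lies in }J.\tag{5}$$

Since all candidates are $x$-lean, (5) needs $c$ to be correct only at points representing $x$-lean elements.

*Operations on cuts.* For $c:C^s_{k+1}$ and $t=-s$, define

$$\begin{aligned}
R_xc&=\lambda b.\ \Phi^t_{\mathsf r,x}(b,c),\\
D_xc&=R_x\big(\lambda b.\ \exists y\ge1.\ \Phi^t_{\mathsf d,y}(b,c)\big),\\
U_xc&=R_x\big(\lambda b.\ \Phi^t_{\mathsf u,x}(b,c)\big).
\end{aligned}$$

The element $\mathsf r^t_x(\gamma)$ is the $\le^s$-least $x$-lean element that is $\ge^s\gamma$. It lies in $J$ iff some $x$-lean member of $J$ is $\ge^s\gamma$. This gives property 1, even when $c$ is correct only at $x$-lean points.

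Now let $c$ represent $\beta$. Since $\beta$ is $y$-lean for large $y$, some $y$ satisfies $\mathsf d^t_y(\gamma)\le^s\beta$ iff $\gamma<^s\beta$. So the argument of $R_x$ in $D_xc$ represents $\{\gamma:\gamma<^s\beta\}$, which gives property 2.

For $x$-lean $\beta$ and $\gamma$, we have $\mathsf u^t_x(\gamma)\le^s\beta$ iff $\gamma\le^s\mathsf u^s_x(\beta)$. So the argument of $R_x$ in $U_xc$ is correct for $\mathsf u^s_x(\beta)$ at $x$-lean points, which gives property 3.

Property 4 follows from (5). Each level uses a bounded number of copies of earlier terms, so the construction is elementary. ∎

*Proof of Lemma IV.7.* Identify each $O_k$ with an ordinal. A tuple in $O_0$ lists the coefficients of an ordinal below $\omega^{m+2}$. A sequence $(1+\xi_1,\dots,1+\xi_p)$ stands for $\omega^{\xi_1}+\cdots+\omega^{\xi_p}$. Then $\alpha_0=\omega_n(m+1)=\omega^{\Omega_n(m)}$.

Let $\mathrm{wd}(\beta)$ be the largest number of summands in any sum of the hereditary Cantor normal form of $\beta$, written without coefficients. If $\mathrm{wd}(\beta)<x$, then $\beta$ is $x$-lean. This follows by induction on $k$: an infinite exponent satisfies $1+\xi=\xi$, and the finite ordinals up to $x$ are $x$-lean at every level.

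Consider the Hardy computation that starts at $(\beta_0,y_0)=(\alpha_0,m)$ and has the steps

$$(\beta+1,y)\to(\beta,y+1),\qquad(\lambda,y)\to(\lambda(y),y).$$

The Hardy function of index $\omega^\alpha$ is $F_\alpha$ [8]. So the computation ends at $(0,F_{\Omega_n}(m))$, after at least $F_{\Omega_n}(m)-m$ steps.

We have $y_j\le m+j\le x_j$, $\mathrm{wd}(\beta_0)<x_0$ and $\mathrm{wd}(\beta_{j+1})\le\mathrm{wd}(\beta_j)+y_j$. Hence $\mathrm{wd}(\beta_j)<x_j$, and $\beta_j$ is $x_j$-lean. Since $\alpha_{j+1}$ is the greatest $x_{j+1}$-lean element below $\alpha_j$, induction gives $\beta_j\le\alpha_j$.

Therefore $L\ge F_{\Omega_n}(m)-m$, and $H=2^L(m+2)\ge L+m\ge F_{\Omega_n}(m)$. ∎

*Proof of Lemma IV.8.* By continuity it suffices to examine the iterates.

For $\mathrm{Gen}$, we maintain the following invariant. Let $j$ be least with $x\le x_j$. Then either $\mathrm{Gen}\,x$ represents $\emptyset$, or $j\le L$ and it represents an $H$-lean element $\beta\le\alpha_j$.

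If $y\ge x_0$ has index $j$, then $2y$ has index $j+1$. If $\beta\le\alpha_j$ and $\mathsf d^+_{2y}(\beta)$ is defined, then $j<L$ and

$$\mathsf d^+_{2y}(\beta)\le\mathsf d^+_{x_{j+1}}(\alpha_j)=\alpha_{j+1}.$$

The limit abstraction joins in cuts from larger $x$, whose bounds are no greater. As there are only finitely many $H$-lean elements, the join again represents $\emptyset$ or one of them. So the invariant is preserved.

By induction on $j\le L$, the cut $\mathrm{Gen}\,x_j$ represents exactly $\alpha_j$ from iterate $j+1$ onwards. Hence $\mathrm{Gen}\,x\,\mathbf 0^-$ is derivable iff $x\le x_L$.

For $\mathrm{Chk}$, put $\alpha_j=0$ for $j>L$. The invariant is that $\mathrm{Chk}\,x$ represents $\emptyset$ for $x<x_0$. For $x_j\le x<x_{j+1}$, it represents either $\emptyset$ or an $x$-lean element $\beta\ge\alpha_j$.

If $x_j\le y<x_{j+1}$, then $x_{j+1}\le2y<x_{j+2}$. For $y$-lean $\beta\ge\alpha_j$, we have

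$$\mathsf u^-_{2y}(\beta)\ge\mathsf u^-_{x_{j+1}}(\alpha_j)=\alpha_{j+1}.$$

The limit abstraction joins in cuts from finitely many smaller $x$, whose lower bounds are no smaller. So this invariant is also preserved.

Again $\mathrm{Chk}\,x_j$ represents exactly $\alpha_j$ from iterate $j+1$ onwards. Since $\alpha_j=0$ iff $j\ge L$, the atom $\mathrm{Chk}\,x\,\mathbf 0^+$ is derivable iff $x\ge x_L$. ∎
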